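\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate,tikz,tabularx}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bipc}{\operatorname{\mathsf{bi-IPC}}}
\newcommand{\gd}{\operatorname{\mathsf{bi-GD}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\conot}{{\sim}}
\newcommand{\minus}{\smallsetminus}
\let\leq=\leqslant
\let\geq=\geqslant
\let\nleq=\nleqslant

\title{Locally tabular bi-intermediate logics of co-trees: a short proof}
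\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adding the axiom $(p\to q)\lor(q\to p)$ to bi-intuitionistic logic produces the logic $\gd$ of co-trees. N.~Bezhanishvili, Martins and Moraschini showed that the locally tabular extensions of $\gd$ are exactly those that prove the Jankov formula of some finite comb. We give a short and elementary proof of their theorem. The morphism onto a comb, originally obtained by a long induction, is defined directly by taking one maximum and one minimum. Local finiteness is then proved by removing a chain from the top of a poset. Apart from algebraic completeness, the only fact about bi-Heyting algebras that we assume is their representation by prime filters.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Bi-intuitionistic logic} $\bipc$ enriches intuitionistic logic with a \textit{co-implication} $\gets$, which looks downwards in a Kripke model just as $\to$ looks upwards \cite{Rauszer}. This paper concerns the extensions of the \textit{bi-intuitionistic G\"odel-Dummett logic}
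\[
\gd\coloneqq\bipc+(p\to q)\lor(q\to p),
\]
whose finite connected frames are the finite \textit{co-trees}, i.e., the order duals of finite trees.

A logic is \textit{locally tabular} when any finite set of variables gives rise to only finitely many nonequivalent formulas. The intuitionistic G\"odel-Dummett logic has this property \cite{Horn2}, but $\gd$ does not. N.~Bezhanishvili, Martins and Moraschini \cite[Thm.~5.1]{BMM} identified the only obstruction, a sequence of co-trees $\C_n$ called the \textit{finite combs} (Figure~\ref{fig:comb}). They proved that an extension of $\gd$ is locally tabular iff it contains the Jankov formula of some $\C_n$. Martins and Moraschini \cite{MM} later used this criterion to decide local tabularity for the finitely axiomatizable extensions of $\gd$.

The argument in \cite{BMM} is the only proof of the criterion known to us. Most of it is spent on showing that a bi-Esakia co-tree which contains $\C_n$ as a subposet can be mapped onto $\C_n$. The fibres of the map are built by an induction that maintains four conditions on a family of clopen sets, and at each stage five kinds of leftover points have to be redistributed. The rest of the argument uses a Coloring Theorem, subframe formulas, and the description of the subdirectly irreducible algebras.

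We prove the same criterion (Theorem~\ref{thm:main}) without these tools. There are two main simplifications. Firstly, we measure the points of the dual space by a single order preserving function with values in $\{0,\dots,n\}$, and we keep only the chains on which it takes precisely the values $1,\dots,n$. The map onto $\C_n$ can then be written down at once, and no points are left over (Proposition~\ref{prop:step1}). Secondly, we prove local finiteness for the algebras of \emph{all} upsets of comb-free posets (Proposition~\ref{prop:step3}). In this setting there is no topology to respect. A connected poset without $\C_{n+1}$ is just a chain placed on top of a poset without $\C_n$, and an induction on $n$ does the rest.

The theorem, the combs, the form of the Jankov formulas, the division into three steps, and the generator used in Step~2 all come from \cite{BMM}. However, no result of that paper is assumed. Lemma~\ref{lem:jankov} is a version of \cite[Lem.~4.9]{BMM}, which in turn adapts Jankov \cite{Jankov}, and we prove it directly. Establishing local finiteness one layer at a time is a familiar method for logics of finite height \cite{Segerberg,Maksimova} (see also \cite{GB}). Its closest relative for our purposes is Shapirovsky's theorem that sums of Kripke frames preserve local tabularity \cite{Shapirovsky}, which also relies on Maltsev's criterion. What we contribute is the construction in Step~1, the recursion in Step~2, and the decomposition that makes the layer method applicable in Step~3.

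\section{Preliminaries}

This section fixes the notation and collects the standard facts that we need.

\subsection{Logics and varieties}

A \textit{bi-Heyting algebra} is a bounded distributive lattice with operations $\to$ and $\gets$ such that $c\leq a\to b$ iff $a\land c\leq b$, and $a\gets b\leq c$ iff $a\leq b\lor c$. We write $\neg a$ for $a\to 0$ and $\conot a$ for $1\gets a$. A \textit{bi-G\"odel algebra} is a bi-Heyting algebra that validates $(p\to q)\lor(q\to p)$.

For an axiomatic extension $L$ of $\gd$, let $\V_L$ be the variety of bi-G\"odel algebras that validate $L$. By the Lindenbaum-Tarski construction, a formula belongs to $L$ iff it is valid in $\V_L$. Moreover, $L$ is locally tabular iff $\V_L$ is \textit{locally finite}, i.e., iff its finitely generated members are finite.

\begin{Lemma}[Maltsev \cite{Maltsev}]\label{lem:maltsev}
Let $\mathsf K$ be a class of algebras of finite type. Suppose that for each $m$ there is a finite bound on the size of the $m$-generated subalgebras of members of $\mathsf K$. Then $\mathsf K$ generates a locally finite variety.
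\end{Lemma}

\begin{proof}
The free $m$-generated algebra of the variety is the quotient of the term algebra $\mathbf T$ in $m$ variables by the intersection of the kernels of all homomorphisms from $\mathbf T$ into members of $\mathsf K$. The images of these homomorphisms have bounded size. Hence they fall into finitely many isomorphism types, each of which receives finitely many homomorphisms from $\mathbf T$. So there are only finitely many kernels, and each has finite index.
\end{proof}

\subsection{Algebras of upsets}

For a subset $U$ of a poset $X$, let $\up U$ and $\down U$ be the upset and the downset that it generates. The upsets of $X$ form a bi-Heyting algebra $Up(X)$, in which
\[
U\to V=X\minus\down(U\minus V)\qquad\text{and}\qquad U\gets V=\up(U\minus V).
\]
If $Z\subseteq X$ is an \textit{updownset} (both an upset and a downset), then $U\mapsto U\cap Z$ is a homomorphism from $Up(X)$ to $Up(Z)$. We write $\A|_Z$ for the image of a subalgebra $\A$ of $Up(X)$ under this map.

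An order preserving map $f\colon X\to Y$ is a \textit{bi-p-morphism} if, for all $x\in X$, it satisfies the \textit{up condition} $\up f(x)\subseteq f[\up x]$ and the \textit{down condition} $\down f(x)\subseteq f[\down x]$. In this case $f^{-1}$ commutes with $\up$ and $\down$. Thus $f^{-1}\colon Up(Y)\to Up(X)$ is a homomorphism, and it is injective when $f$ is onto.

We call a poset \textit{prelinear} if $\up x$ is a chain for each of its points $x$. Subposets of prelinear posets are prelinear. In a prelinear poset $X$, having a common upper bound is an equivalence relation. Its classes $\down\up x$ are the \textit{components} of $X$. They are updownsets, and $Up(X)$ is isomorphic to the product of their algebras of upsets. If $S$ is an upset, then $\down S=\down\up S$ is a union of components, and hence an updownset.

\subsection{Prime filters}

Let $\A_*$ be the set of prime filters of a bi-Heyting algebra $\A$, ordered by inclusion. We use the following half of bi-Esakia duality \cite{Esakia}. For $\to$ it is the usual representation of Heyting algebras, and for $\gets$ it is the order dual of that representation.

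\begin{Theorem}\label{thm:rep}
The map $a\mapsto\{x\in\A_*: a\in x\}$ embeds the bi-Heyting algebra $\A$ into $Up(\A_*)$.
\end{Theorem}

From now on we identify $\A$ with its image in $Up(\A_*)$. A subset of $\A_*$ will be called \textit{clopen} if it is a Boolean combination of members of $\A$.

\begin{Lemma}\label{lem:clopen}
Let $\A$ be a bi-G\"odel algebra and $X\coloneqq\A_*$.
\begin{enumerate}[\normalfont (i)]
\item If $x\nleq y$ in $X$, then some member of $\A$ contains $x$ but not $y$.
\item If $U$ is clopen, then $\up U\in\A$ and $\down U$ is clopen. In particular, clopen upsets belong to $\A$.
\item \emph{(Horn \cite{Horn1})} The poset $X$ is prelinear.
\end{enumerate}
\end{Lemma}

\begin{proof}
Condition (i) restates the definition of the order. For (ii), write $U$ as a finite union of differences $V\minus W$ with $V,W\in\A$, and note that $\up(V\minus W)=V\gets W$ and $\down(V\minus W)=X\minus(V\to W)$. For (iii), suppose that $y,z\geq x$ are incomparable. By (i), there are $V,W\in\A$ with $y\in V\minus W$ and $z\in W\minus V$. Then $x\notin(V\to W)\cup(W\to V)$, contradicting the axiom.
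\end{proof}

\section{Jankov formulas for bi-G\"odel algebras}

Let $Y$ be a finite co-tree, i.e., a finite prelinear poset with a greatest element, and let $\A\coloneqq Up(Y)$. Take a variable $p_a$ for each $a\in\A$. Let $\Gamma$ be the conjunction of $p_0\leftrightarrow\bot$, $p_1\leftrightarrow\top$, and all the formulas $p_{a*b}\leftrightarrow(p_a*p_b)$ with $a,b\in\A$ and $*\in\{\land,\lor,\to,\gets\}$. Let $\Delta$ be the conjunction of the formulas $p_a\gets p_b$ with $a\nleq b$. As in \cite{BMM}, the \textit{Jankov formula} of $\A$ is
\[
\J(\A)\coloneqq\neg\conot\Gamma\to\neg\Delta .
\]

\begin{Lemma}[Jankov Lemma]\label{lem:jankov}
If $L$ is an extension of $\gd$, then $\J(\A)\in L$ iff $\A\notin\V_L$.
\end{Lemma}

\begin{proof}
Under the valuation $p_a\mapsto a$ in $\A$, the formula $\Gamma$ has value $Y$, and so does $\neg\conot\Gamma$. The value of $\Delta$ is an intersection of nonempty upsets, so it contains the greatest element of $Y$. Hence $\A$ refutes $\J(\A)$, which proves the implication from left to right.

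Conversely, if $\J(\A)\notin L$, then some valuation $v$ in some $\B\in\V_L$ refutes $\J(\A)$. So the upset $v(\neg\conot\Gamma)$ of $\B_*$ meets $\down v(\Delta)$, and therefore contains a point $x\in v(\Delta)$. The condition $x\in v(\neg\conot\Gamma)$ says that the component $Z\coloneqq\down\up x$ is contained in $v(\Gamma)$. Consequently, $h(a)\coloneqq v(p_a)\cap Z$ defines a homomorphism $h\colon\A\to\B|_Z$. If $a\nleq b$, then $x\in h(a)\gets h(b)$, whence $h(a)\nsubseteq h(b)$. Thus $h$ embeds $\A$ into a homomorphic image of $\B$, and $\A\in\V_L$.
\end{proof}

\section{Locally tabular extensions of $\gd$}

For $n\geq 1$, the \textit{$n$-comb} $\C_n$ is the co-tree with points $x_1,\dots,x_n,x_1',\dots,x_n'$ in which $x_i\leq x_j$ and $x_i'\leq x_j$ for $i\leq j$, and no other distinct points are comparable. We put $\C_n^*\coloneqq Up(\C_n)$. A poset \textit{contains} $\C_n$ if one of its subsets, with the induced order, is isomorphic to $\C_n$.

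\begin{figure}[h]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\foreach \name/\pos in {1/0,2/0.7,n/1.9}{
  \node[dot,label=above left:{$x_{\name}$}] (s\name) at (\pos,\pos) {};
  \node[dot,label=right:{$x_{\name}'$}] (t\name) at (\pos+0.6,\pos-0.6) {};
  \draw (s\name)--(t\name);
}
\draw (s1)--(s2);
\draw[dotted] (s2)--(sn);
\end{tikzpicture}
\caption{The comb $\C_n$.}\label{fig:comb}
\end{figure}

\begin{Theorem}[{\cite[Thm.~5.1]{BMM}}]\label{thm:main}
An extension $L$ of $\gd$ is locally tabular iff $\J(\C_n^*)\in L$ for some $n\geq 1$.
\end{Theorem}

The proof consists of three independent steps.
\begin{itemize}
\item Step 1: if $\A_*$ contains $\C_n$, then $\C_n^*$ lies in the variety generated by $\A$.
\item Step 2: no locally finite variety includes every $\C_n^*$.
\item Step 3: the algebras $Up(X)$, where $X$ is prelinear and does not contain $\C_n$, generate a locally finite variety.
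\end{itemize}

\subsection{Step 1}

We will find an upset $S$ to be mapped onto the spine $\{x_1,\dots,x_n\}$ of the comb. Every other point below $S$ will be sent to the tooth $x_i'$ determined by the place where its upset enters $S$.

\begin{Proposition}\label{prop:step1}
Let $\A$ be a bi-G\"odel algebra. If $\A_*$ contains $\C_n$, then $\C_n^*$ embeds into a homomorphic image of $\A$.
\end{Proposition}

\begin{proof}
Regard $\C_n$ as a subposet of $X\coloneqq\A_*$. We use Lemma~\ref{lem:clopen} throughout.

\smallskip\noindent\textit{The levels.}
Since $x_1\nleq x_i'$ for all $i$, there is $V\in\A$ that contains $x_1$ and none of the $x_i'$. Put $V_1\coloneqq X$, and for $1<i\leq n$ choose $V_i\in\A$ with $x_i'\in V_i$ and $x_{i-1}\notin V_i$. For $y\in X$, let
\[
\lambda(y)\coloneqq\max\{i: y\in\up(V_i\minus V)\},\qquad\text{where }\max\emptyset\coloneqq 0.
\]
The map $\lambda\colon X\to\{0,\dots,n\}$ is order preserving and has clopen fibres. Moreover:
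\begin{enumerate}[(a)]
\item $\lambda(x_i)=i$ for $1\leq i\leq n$;
\item if $\lambda(y)\geq 1$, then there is $z\leq y$ with $z\notin V$ and $\lambda(z)=\lambda(y)$.
\end{enumerate}
Indeed, $x_i$ lies above $x_i'\in V_i\minus V$, while for $j>i$ the upset $V_j$ omits $x_{j-1}$ and hence also $x_i$. This gives (a). For (b), take any $z\leq y$ in $V_{\lambda(y)}\minus V$.

\smallskip\noindent\textit{The spine.}
The set
\[
K\coloneqq\big\{y\in V:\lambda[\up y]=\{1,\dots,n\}\big\}
=\big(V\minus\lambda^{-1}(0)\big)\cap\bigcap_{i=1}^n\down\lambda^{-1}(i)
\]
is clopen, and $x_1\in K$ by (a). So $S\coloneqq\up K$ is a clopen upset with $x_1\in S\subseteq V$, and $Z\coloneqq\down S$ is a clopen updownset. Each $y\in S$ lies on a chain $\up k\subseteq S$ with $k\in K$, and on such a chain $\lambda$ takes exactly the values $1,\dots,n$. As $\lambda$ is order preserving, we obtain:
\begin{enumerate}[(a)]
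\setcounter{enumi}{2}
\item if $y\in S$, then $\lambda[S\cap\down y]=\{1,\dots,\lambda(y)\}$ and $\lambda[S\cap\up y]=\{\lambda(y),\dots,n\}$.
\end{enumerate}

\smallskip\noindent\textit{The map.}
Define $\ell\colon Z\to\{1,\dots,n\}$ and $f\colon Z\to\C_n$ by
\[
\ell(z)\coloneqq\min\lambda[S\cap\up z],\qquad\qquad
f(z)\coloneqq\begin{cases}x_{\ell(z)}&\text{if }z\in S,\\ x'_{\ell(z)}&\text{if }z\notin S.\end{cases}
\]
The map $\ell$ is order preserving, and $\lambda\leq\ell$ on $Z$, with equality on $S$. The fibres of $f$ are clopen, because
$\{z\in Z:\ell(z)\leq j\}=\down\{y\in S:\lambda(y)\leq j\}$. We check that $f$ is a bi-p-morphism.

To see that $f$ is order preserving, let $z\leq w$ in $Z$. If $w\in S$, then $\ell(z)\leq\ell(w)$ gives $f(z)\leq f(w)$. If $w\notin S$, then $z\notin S$. In this case every point of $S\cap\up z$ is comparable with $w$ and cannot lie below it. Hence $S\cap\up z=S\cap\up w$, and $f(z)=f(w)$.

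For the up condition, let $f(z)<c$. Then $c=x_j$ for some $j\geq\ell(z)$. Choose $y\in S\cap\up z$ with $\lambda(y)=\ell(z)$. By (c), some $w\in S\cap\up y$ has $\lambda(w)=j$. Thus $w\geq z$ and $f(w)=c$.

For the down condition, let $c<f(y)$. Then $y\in S$ and $c\in\{x_j,x_j'\}$ for some $j\leq\lambda(y)$. By (c), some $w\in S\cap\down y$ has $\lambda(w)=j$, so $f(w)=x_j$. By (b), some $z\leq w$ has $z\notin V$ and $\lambda(z)=j$. Then $z\in Z\minus S$ and $j=\lambda(z)\leq\ell(z)\leq\ell(w)=j$, so $f(z)=x_j'$.

Finally, $f(x_n)=x_n$, so $f$ is onto by the down condition. Therefore $f^{-1}$ embeds $\C_n^*$ into $Up(Z)$. Its values are clopen upsets of $X$ contained in $Z$, so they belong to $\A|_Z$.
\end{proof}

\begin{Remark}
If $\A_*$ is a co-tree, then $Z=\A_*$, and $f$ is a bi-Esakia morphism of the whole space onto $\C_n$. This recovers the difficult direction of \cite[Thm.~5.21]{BMM}.
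\end{Remark}

\subsection{Step 2}

Here it is enough to exhibit many values of one-variable terms.

\begin{Proposition}\label{prop:step2}
The algebra $\C_n^*$ has a $1$-generated subalgebra with at least $n$ elements.
\end{Proposition}

\begin{proof}
Consider the upsets
\[
S\coloneqq\{x_1,\dots,x_n\},\qquad G\coloneqq S\cup\{x_j': j\text{ is even}\},\qquad U_i\coloneqq\up\{x_j': j\geq i\text{ and }j-i\text{ is even}\},
\]
where $1\leq i\leq n$. The $U_i$ are distinct, since $S\cap U_i=\{x_i,\dots,x_n\}$. The same equality gives $S\to U_i=\{x_j,x_j':j\geq i\}$. Removing $U_i$ from this set leaves the points $x_j'$ for which $j-i$ is positive and odd. Hence
\[
U_1=\conot G,\qquad S=G\cap U_1,\qquad U_{i+1}=(S\to U_i)\gets U_i\quad\text{for }i<n.
\]
So every $U_i$ belongs to the subalgebra generated by $G$.
\end{proof}

\subsection{Step 3}

Let $\W_n$ be the variety generated by the algebras $Up(X)$, where $X$ ranges over the prelinear posets that do not contain $\C_n$.

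\begin{Proposition}\label{prop:step3}
The variety $\W_n$ is locally finite for every $n\geq 1$.
\end{Proposition}

\begin{proof}
Since $Up(X)$ is the product of the algebras of upsets of the components of $X$, the variety $\W_n$ is already generated by those $Up(X)$ in which $X$ has a single component. By Lemma~\ref{lem:maltsev}, it suffices to bound the $m$-generated subalgebras of these algebras. We argue by induction on $n$. For $n=1$, such an $X$ is a singleton, because $\C_1$ is the two-element chain.

Now suppose that $\W_n$ is locally finite, and let $k(m)$ be the size of its free $m$-generated algebra. Let $X$ be a prelinear poset with a single component that does not contain $\C_{n+1}$. Put
\[
T\coloneqq\{x\in X:\down x\text{ contains }\C_n\}\qquad\text{and}\qquad Y\coloneqq X\minus T.
\]
Then $T$ is a (possibly empty) upset. The downset $Y$ does not contain $\C_n$, as the top of any copy of $\C_n$ lies in $T$. Hence $Up(Y)\in\W_n$.

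We claim that \emph{every $t\in T$ is comparable with every $y\in X$}. Suppose not, and take a copy of $\C_n$ in $\down t$ and a common upper bound $u$ of $t$ and $y$. No point $c$ of the copy is comparable with $y$. Indeed, $y\leq c$ would give $y\leq t$, while $c\leq y$ would put both $y$ and $t$ in the chain $\up c$. So the copy, together with $y$ as $x_{n+1}'$ and $u$ as $x_{n+1}$, forms a copy of $\C_{n+1}$. This contradiction proves the claim.

It follows that every point of $Y$ lies below every point of $T$. In particular, each upset of $X$ either includes $T$ or is included in $T$. The operations on $U,V\in Up(X)$ are therefore described by three cases.
\begin{enumerate}[(i)]
\item If $U\subseteq V$, then $U\cap V$, $U\cup V$, $U\to V$, $U\gets V$ are $U$, $V$, $X$, $\emptyset$, respectively.
\item If $U\nsubseteq V$ and $T\nsubseteq V$, then they are $V$, $U$, $V$, $U$, respectively. Indeed, $U\minus V$ contains some $t\in T$, whether $U\subseteq T$ or $T\subseteq U$. By the claim, $V\subseteq\up t\subseteq U$ and $X\minus U\subseteq\down t$. Hence $\down(U\minus V)=X\minus V$ and $\up(U\minus V)=U$.
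\item If $U\nsubseteq V$ and $T\subseteq V$, then $U\minus V$ is a nonempty subset of $Y$. So $T\subseteq\up(U\minus V)\subseteq U$ and $\down(U\minus V)\subseteq Y$. For each of the four operations $*$, this gives
\[
U*V=T\cup\big((U\cap Y)*(V\cap Y)\big),
\]
where the operation on the right is computed in $Up(Y)$.
\end{enumerate}

Given $U_1,\dots,U_m\in Up(X)$, let $\B$ be the subalgebra of $Up(Y)$ generated by the sets $U_i\cap Y$. By (i)--(iii), the family
\[
\{\emptyset,U_1,\dots,U_m\}\cup\{T\cup W: W\in\B\}
\]
is a subalgebra of $Up(X)$. It has at most $m+1+k(m)$ elements, a bound that does not depend on $X$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main} and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $L$ contains none of the formulas $\J(\C_n^*)$. By Lemma~\ref{lem:jankov}, every $\C_n^*$ belongs to $\V_L$. By Proposition~\ref{prop:step2}, the free $1$-generated algebra of $\V_L$ has arbitrarily large homomorphic images, and so it is infinite. Thus $L$ is not locally tabular.

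Conversely, suppose that $\J(\C_n^*)\in L$, so that $\C_n^*\notin\V_L$ by Lemma~\ref{lem:jankov}. Let $\A\in\V_L$. By Proposition~\ref{prop:step1}, the prelinear poset $\A_*$ does not contain $\C_n$. Since $\A$ is a subalgebra of $Up(\A_*)$, we have $\A\in\W_n$. Hence $\V_L\subseteq\W_n$, and $L$ is locally tabular by Proposition~\ref{prop:step3}.
\end{proof}

Let $Log(FC)$ be the set of formulas valid in all the algebras $\C_n^*$. A logic is \textit{pre-locally tabular} if it is maximal among the logics that are not locally tabular.

\begin{Corollary}[{cf.\ \cite[Cor.~5.31]{BMM}}]
An extension $L$ of $\gd$ is locally tabular iff $L\nsubseteq Log(FC)$. Hence $Log(FC)$ is the largest extension of $\gd$ that fails to be locally tabular, and no other extension is pre-locally tabular.
\end{Corollary}

\begin{proof}
We have $L\nsubseteq Log(FC)$ iff $\C_n^*\notin\V_L$ for some $n$. Now apply Lemma~\ref{lem:jankov} and Theorem~\ref{thm:main}.
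\end{proof}

The following table compares the two proofs.

\medskip
\begin{center}
\begin{tabularx}{\textwidth}{|l|X|X|}
\hline
 & In \cite{BMM} & Here\\
\hline
Jankov Lemma & Subdirectly irreducible algebras & Restriction to one component\\
\hline
Step 1 & Inductive construction and repair of $2n$ clopen sets; subframe formulas & The two functions $\lambda$ and $\ell$\\
\hline
Step 2 & Coloring Theorem and a case analysis of partitions & $U_{i+1}=(S\to U_i)\gets U_i$\\
\hline
Step 3 & Coloring Theorem, two families of partitions, and bounds on depth and branching & Removal of a top chain and Maltsev's lemma\\
\hline
\end{tabularx}
\end{center}

\end{document}
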